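\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\wn}[1]{\left\|#1\right\|_{\lambda}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\ }

\begin{document}

\title{\bf Periodic solutions to superlinear ordinary differential equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, for every $n\geq3$, the equation $x^{(n)}+g(x)=p(t,x,\ldots,x^{(n-1)})$ has a $T$-periodic solution whenever $g$ is continuous and superlinear and $p$ is $T$-periodic in $t$ and grows at most linearly. For conservative equations of even order with the oscillatory sign, we find a $T$-periodic solution with exactly $2j$ zeros for each large $j$, and subharmonics of every order. No symmetry, monotonicity or Ambrosetti--Rabinowitz condition is required. This extends to all orders the second order theorems of Fu\v{c}\'{\i}k--Lovicar, Struwe and Ding--Zanolin.
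\end{abstract}

\section{Introduction}\label{s1}

This paper deals with the existence and the multiplicity of $T$-periodic solutions to the scalar equation
\begin{equation}\tag{$\mathscr{E}$}\label{E}
x^{(n)}+g(x)=p(t,x,x',\ldots,x^{(n-1)}).
\end{equation}
The function $g\colon\R\to\R$ is continuous and satisfies one of the two superlinearity conditions
\begin{equation}\tag{$g_{\pm}$}
\lim_{|s|\to+\infty}\frac{g(s)}{s}=\pm\infty.
\end{equation}
The perturbation $p$ is a Carath\'eodory function, $T$-periodic in $t$, with
\begin{equation}\tag{$p$}
|p(t,\xi_0,\ldots,\xi_{n-1})|\leq a\,(|\xi_0|+\dots+|\xi_{n-1}|)+b(t)
\end{equation}
for a constant $a$ and a $T$-periodic locally integrable function $b$. A model is the forced beam equation $x''''=g(x)+e(t)$ under $(g_+)$. For such an equation $g(s)/s$ crosses all the large eigenvalues of the differential operator, and there are no a priori bounds.

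For $n=2$ the theory is classical. Fu\v{c}\'{\i}k and Lovicar \cite{FL} solved the case $p=p(t)$ in 1975. The general case is due to Struwe \cite{St}, and Capietto, Mawhin and Zanolin \cite{CMZ} gave a proof by continuation.

\begin{theorem}\label{t11}
If $n=2$ and $(g_+)$, $(p)$ hold, then \eqref{E} has a $T$-periodic solution.
\end{theorem}

For conservative equations the Poincar\'e--Birkhoff theorem gives more. The next statement is contained in the work of Ding and Zanolin \cite{DZ}.

\begin{theorem}\label{t12}
Let $g$ be locally Lipschitz and satisfy $(g_+)$, and let $e$ be continuous and $T$-periodic. Then $x''+g(x)=e(t)$ has infinitely many $T$-periodic solutions, as well as subharmonics of every order.
\end{theorem}

We refer to \cite{CG,Gi} for recent developments in the plane, and to \cite{BB} for the variational approach under the Ambrosetti--Rabinowitz condition.

Much less is known for $n\geq3$. The classical results for periodic problems of higher order, such as \cite{FM,Ki,Wa}, use sign or growth restrictions which produce a priori bounds. For the fourth order superlinear periodic problem, Mawhin and Zanolin \cite{MZ} developed a continuation approach under symmetry assumptions. Conti, Terracini and Verzini \cite{CTV} obtained periodic solutions of $u''''-cu''=f(t,u)$ with prescribed number of zeros, by a min-max scheme which requires structural conditions on $f$ besides superlinearity at infinity. For separated boundary conditions and more restrictive perturbations, see Rynne \cite{R1,R2}. To our knowledge, it has remained open whether Theorems~\ref{t11} and~\ref{t12} hold in higher order, even for $x''''=g(x)+e(t)$.

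We answer both questions in the affirmative. Theorem~\ref{main1} shows that \eqref{E} has a $T$-periodic solution for every $n\geq3$, under $(p)$ and either $(g_+)$ or $(g_-)$. Theorem~\ref{main2} concerns
\begin{equation}\tag{$\mathscr{V}$}\label{V}
\sum_{i=1}^{k}(-1)^i c_i\,x^{(2i)}=g(x)+p(t,x),\qquad k\geq2,\quad c_k=1,
\end{equation}
with arbitrary real $c_1,\ldots,c_{k-1}$. Under $(g_+)$ and $(p)$, it provides a $T$-periodic solution with exactly $2j$ zeros for each large $j$.

The planar proofs rest on two elementary facts. A solution which is large at one time is large at all times (the \textit{elastic property}), and the zeros of such a solution are simple. Both facts fail for the Cauchy problem in higher order, where the energy is indefinite and solutions may blow up. Our main task is to recover them for \textit{periodic} solutions.

The paper is organized as follows. Section~\ref{s2} contains a maximum principle and an interpolation inequality for products of derivatives. From them we deduce the elastic property in Section~\ref{s3}. In Section~\ref{s4} we show that large periodic solutions have many zeros, all simple. With these estimates, the continuation scheme of \cite{CMZ} gives the existence theorem in Section~\ref{s5}. In Section~\ref{s6} we replace the Poincar\'e--Birkhoff theorem with a min-max argument in the cones of functions having a bounded number of sign changes. Section~\ref{s7} discusses the scope of the results. A periodic Rolle theorem is proved in Appendix~\ref{app}.

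\medskip

We end this introduction with some notation. For the functions $u,v,w,x,y,z$ of the variable $t$, a subscript denotes a derivative, so that $x_j:=x^{(j)}$. We write $D=d/dt$ and
\[
\N_x(t):=\sum_{j=0}^{n-1}|x_j(t)|.
\]
The spaces $L^1_T$, $W^{n,1}_T$, $H^k_T$, $\mathcal{C}^1_T$ consist of $T$-periodic functions. A $T$-periodic solution belongs to $W^{n,1}_T$ and satisfies the equation almost everywhere. Zeros and sign changes of periodic functions are counted on $\R/T\mathbb{Z}$. The letter $C$ denotes a constant which may change from line to line.

\section{Inequalities for products of derivatives}\label{s2}

A \textit{form of order $r$} is a linear combination, with constant coefficients, of the products $u_iu_{r-i}$. We set $P_r[u]:=\sum_{i=0}^r|u_iu_{r-i}|$. By induction from $u_iu_{i+1}=\frac12(u_i^2)'$ and $u_iu_l=(u_iu_{l-1})'-u_{i+1}u_{l-1}$, we have
\begin{equation}\label{diag}
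u_iu_l\in\operatorname{span}\bigl\{(u_m^2)^{(i+l-2m)}\colon i\leq m\leq (i+l)/2\bigr\},\qquad i\leq l.
\end{equation}
If $i+l=2\kappa$, the coefficient of $u_\kappa^2$ is $(-1)^{\kappa-i}$. In particular, each form of order $r\geq1$ can be written as $c\,u_{r/2}^2+R'$, where $R$ has order $r-1$ and the first term is absent for odd $r$.

The forms of order $2\kappa$ have the basis
\[
V_j[u]:=\sum_{i=j}^{2\kappa-j}(-1)^{\kappa-i}u_iu_{2\kappa-i},\qquad j=0,\ldots,\kappa,
\]
and
\begin{equation}\label{Vj}
V_j'=2(-1)^{\kappa-j}u_ju_{2\kappa+1-j},\qquad V_j=(2\kappa-2j+1)u_\kappa^2+R_j'.
\end{equation}
Here $R_\kappa=0$, while $R_0,\ldots,R_{\kappa-1}$ are linearly independent and hence are a basis of the forms of order $2\kappa-1$. Alternating forms of this kind appear in the proofs of de~Boor's conjecture on spline projections by Shadrin \cite{Sh} and von~Golitschek \cite{Go}, and Corollary~\ref{c21} is close in spirit to the estimates used there.

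\begin{lemma}[Maximum principle]\label{l21}
Let $u\in W^{m,1}(\R)$ and
\[
\Phi_j(t):=(-1)^j\int_{-\infty}^tu_ju_{m-j},\qquad j=0,\ldots,m,
\]
so that $\Phi_j-\Phi_{j+1}=(-1)^ju_ju_{m-1-j}$. If $0\leq j\leq l\leq m$, then
\[
\min\{\inf\Phi_0,\inf\Phi_l\}\leq\Phi_j\leq\max\{\sup\Phi_0,\sup\Phi_l\}.
\]
\end{lemma}

\begin{proof}
By density, we may take $u$ smooth and supported in $]\alpha,\beta[$. We approximate $u$ in $\mathcal{C}^m([\alpha,\beta])$ by two polynomials $v,w$ such that no $v_i$ has a zero in common with any $w_{i'}$, for $i,i'\leq m$. For this, take $v$ of degree at least $m$ and let $w$ be a small translate of $v$. Define
\[
\Psi_0(t):=\int_\alpha^tv\,w_m,\qquad \Psi_{j+1}:=\Psi_j-(-1)^jv_jw_{m-1-j}.
\]
Then $\Psi_j'=(-1)^jv_jw_{m-j}$.

We claim that the maximum of $\Psi_j(t)$ on $\{0,\ldots,l\}\times[\alpha,\beta]$ is attained with $j\in\{0,l\}$ or with $t\in\{\alpha,\beta\}$. Otherwise, fix a time $t$ at which it is attained, and let $i$ and $i'$ be the least and the greatest maximizing indices at $t$. Since $\Psi_{i-1}(t)\neq\Psi_i(t)$, we have $w_{m-i}(t)\neq0$, and $\Psi_i'(t)=0$ gives $v_i(t)=0$. Since $\Psi_{i'+1}(t)\neq\Psi_{i'}(t)$, we have $v_{i'}(t)\neq0$, and $\Psi_{i'}'(t)=0$ gives $w_{m-i'}(t)=0$. This contradicts the choice of $v,w$.

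The same claim holds for the minimum. We conclude by letting $v,w\to u$, because all the $\Phi_j$ agree at $\alpha$ and at $\beta$.
\end{proof}

\begin{corollary}\label{c21}
If $u\in W^{2\kappa+1,1}(\R)$, then $V_j[u]\leq\sup V_0[u]^+$ for $j=0,\ldots,\kappa$.
\end{corollary}

\begin{proof}
Take $m=2\kappa+1$ and $l=\kappa+1$. The function $2(-1)^\kappa\Phi_j$ equals $V_j$ for $j\leq\kappa$, and it equals $-u_\kappa^2\leq0$ for $j=\kappa+1$.
\end{proof}

For $\lambda\geq0$ we set $\wn{f}:=\sup_{t\in\R}e^{\lambda t}|f(t)|$. On an interval of length $h$ there is a point where $|u_1|\leq2\sup|u|/h$. Integrating $(u_1^2)'$ from that point gives
\begin{equation}\label{landau}
\wn{u_1^2}\leq C_\lambda\bigl(h^{-2}\wn{u^2}+h\wn{u_1u_2}\bigr),\qquad0<h\leq1.
\end{equation}

\begin{lemma}[Interpolation]\label{l22}
Let $r\geq2$ and $y\in\mathcal{C}^r(\R)$, with $S_i:=\wn{P_i[y]}<\infty$ for $i\leq r$. Set $S:=S_0+\dots+S_{r-1}$. Let either $M:=S_r$, or $r=2\kappa$ and $M:=\max_j\wn{V_j[y]^+}$. Then, for every $\e>0$,
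\begin{equation}\label{interp}
S\leq\e M+C_{\e,\lambda,r}\wn{y^2}.
\end{equation}
In the second case, if $\lambda>0$, we also have
\begin{equation}\label{tail}
\wn{\int_t^{+\infty}P_r[y]}\leq C_r\Bigl(\frac M\lambda+S\Bigr),
\end{equation}
where $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
Let $0<i<r$ and $0<h\leq1$. We bound a form $c\,y_{i/2}^2+R'$ of order $i$ by its mean on $[t,t+h]$ plus its variation there. For even $i$ we also use \eqref{landau} with $u=y_{i/2-1}$. With $S_{-1}:=0$, this gives
\begin{equation}\label{rec}
S_i\leq C\bigl(h^{-2}S_{i-2}+h^{-1}S_{i-1}+hS_{i+1}\bigr).
\end{equation}
In the second case \eqref{Vj} yields $R_j'\leq V_j^+$. We bound $R_j(t)$ from above by means of its average on $[t-h,t]$, and from below by means of its average on $[t,t+h]$. Since $R_j$ is the derivative of a form of order $r-2$, we get $S_{r-1}\leq C(h^{-1}S_{r-2}+hM)$.

Thus in both cases \eqref{rec} holds with $M$ in place of $S_r$. With this replacement, induction on $i$ gives $S_0+\dots+S_i\leq\e S_{i+1}+C_\e S_0$ for all $\e>0$: one first chooses $h$ small in \eqref{rec}, and then absorbs $S_{i-2}$ and $S_{i-1}$ by the inductive hypothesis. This proves \eqref{interp}.

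Finally, $|V_j|=2V_j^+-V_j\leq2V_j^+-R_j'$. Hence $\int_t^{+\infty}|V_j|\leq2Me^{-\lambda t}/\lambda+|R_j(t)|$, and \eqref{tail} follows because the $V_j$ are a basis.
\end{proof}

\section{The elastic property for periodic solutions}\label{s3}

In this section and in the next one we fix $n\geq3$, $\sigma\in\{-1,1\}$, $a\geq1$ and a nonnegative $b\in L^1_T$. We also fix a family $\mathcal{G}$ of continuous functions such that
\begin{itemize}
\item $sg(s)\geq s^2$ for all $s\in\R$ and $g\in\mathcal{G}$;
\item $\mathcal{G}$ is uniformly bounded on compact sets;
\item $(g_+)$ holds uniformly for $g\in\mathcal{G}$.
\end{itemize}
Writing $G(s):=\int_0^sg$, for each $K>0$ we then have
\begin{equation}\label{super}
|g(s)|\geq K|s|-C_K,\qquad \min\{sg(s),2G(s)\}\geq Ks^2-C_K.
\end{equation}
We study the differential inequality
\begin{equation}\label{DI}
|\sigma x^{(n)}-g(x)|\leq a\,\N_x(t)+b(t),\qquad g\in\mathcal{G}.
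\end{equation}
All constants are independent of $x$ and of $g\in\mathcal{G}$.

We shall use the following consequence of the mean value theorem for finite differences. If $|x|\leq R$ on an interval $I$ of length $h$, then each $x_j$ with $j<n$ is bounded by $C_hR$ at some point of $I$. Hence, for $h\leq1$,
\begin{equation}\label{fd}
\sup_I\N_x\leq C_hR+n\sup_I|x_{n-1}|.
\end{equation}

\begin{lemma}\label{l31}
For all $R,\delta>0$ there is $C$ such that, if $x$ satisfies \eqref{DI} and $|x|\leq R$ on an interval of length at least $\delta$, then $\N_x\leq C$ on that interval.
\end{lemma}

\begin{proof}
On a subinterval $I$ of length $h=\min\{\delta,1/(2na)\}$ we have
\[
\sup_I|x_{n-1}|\leq C+\int_I|x_n|\leq C+nah\sup_I|x_{n-1}|.
\]
We absorb the last term and use \eqref{fd}.
\end{proof}

\begin{theorem}\label{elastic}
For every $\rho>0$ there is $C$ such that each $T$-periodic solution of \eqref{DI} with $\min\N_x\leq\rho$ satisfies $\max\N_x\leq C$.
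\end{theorem}

\begin{proof}
The constants below depend on $b$ only through $\int_0^Tb$. We may therefore translate time and assume $\N_x(0)\leq\rho$. If $n$ is odd, we may also reverse time and assume $\sigma=(-1)^{(n-1)/2}$.

We shall prove that, for a suitable $\lambda\geq0$ and possibly after changing $x$ for $t>0$, the number $X:=\wn{x^2}$ satisfies
\begin{equation}\label{goal}
\wn{x_1^2}\leq C(X+1),\qquad K\wn{\int_t^{t+1}x^2}\leq C(X+1)+C_K
\end{equation}
for every $K>0$, with $C$ independent of $K$. We write $f:=\sigma x_n-g(x)$.

\step{Step 1. The case of odd $n$, and the case $n=2k$ with $\sigma=(-1)^k$.}
For $t>0$ we replace $x$ with its Taylor polynomial of degree $n-1$ at $0$, multiplied by a fixed cutoff which equals $1$ near $0$ and vanishes for $t\geq1$. Then $|f|\leq a\N_x+\tilde b$ on $\R$, where $\tilde b=b$ for $t\leq0$, $\tilde b=C$ on $]0,1]$, and $\tilde b=0$ for $t>1$. Define
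\[
\begin{array}{llll}
y:=x, & r:=n-1, & W(t):=2\int_t^{+\infty}xg(x), & \text{if $n$ is odd},\\[3pt]
y:=x', & r:=n-2, & W(t):=2G(x(t)), & \text{if $n$ is even}.
\end{array}
\]
In both cases $r=2\kappa\geq2$ and $W\geq0$. By \eqref{Vj} and the value of $\sigma$, we have $(V_0[y]+W)'=\pm2yf$. Therefore
\begin{equation}\label{energy}
V_0[y](t)+W(t)\leq2\int_t^{+\infty}|yf|.
\end{equation}

Let $\lambda:=4aC_r$, and let $M$ and $S$ be as in the second case of Lemma~\ref{l22}. They are finite, since $x$ is periodic for $t\leq0$ and vanishes for $t\geq1$. We have
\[
|yf|\leq aP_r[y]+C\Bigl(x^2+\sum_{i<r}P_i[y]\Bigr)+\tilde b\,(1+y^2),
\]
so that \eqref{tail} gives
\begin{equation}\label{error}
\wn{2\int_t^{+\infty}|yf|}\leq\frac M2+C(S+X+1).
\end{equation}
We apply Corollary~\ref{c21} to $u=e^{\lambda t/2}y$. Since $|V_j[u]-e^{\lambda t}V_j[y]|\leq CS$, we get $M\leq\wn{V_0[y]^+}+CS$. By \eqref{energy} and \eqref{error}, it follows that $M\leq C(S+X+1)$.

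On the other hand, $S\leq\e M+C_\e X$ for every $\e>0$. For odd $n$ this is \eqref{interp}. For even $n$ we combine \eqref{interp} with the bound $\wn{y^2}\leq C(h^{-2}X+hS)$ given by \eqref{landau}. Consequently
\[
M+S\leq C(X+1).
\]
This contains the first inequality in \eqref{goal}, because $x_1^2=V_1[y]$ if $n=3$, and $\wn{x_1^2}\leq S$ otherwise.

Moreover, $|V_0|\leq P_r$, so \eqref{tail}, \eqref{energy} and \eqref{error} give $\wn{\int_{t-1}^{t+1}W}\leq C(X+1)$. By \eqref{super}, for both choices of $W$,
\[
K\int_t^{t+1}x^2\leq\int_{t-1}^{t+1}W+C_K.
\]
The left-hand side vanishes for $t\geq1$, and the second inequality in \eqref{goal} follows.

\step{Step 2. The case $n=2k$ with $\sigma=(-1)^{k+1}$.}
Here we leave $x$ unchanged. We take $\lambda=0$, $y=x$, $r=n-1$, and $M,S$ as in the first case of Lemma~\ref{l22}. The form $B[x]:=\sum_{j<k}(-1)^jx_jx_{n-1-j}$ satisfies
\begin{equation}\label{virial}
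\sigma B[x]'=x_k^2+xg(x)+xf\geq-|xf|.
\end{equation}
Let $I$ be any interval of length $h\leq1$. Then $\int_I|xf|\leq ahM+C(S+1)$. The mean of $B[x]$ on $I$ is bounded by $CS/h$, since $B$ is the derivative of a form of order $n-2$. We compare $B[x](t)$ with its means on $[t-h,t]$ and on $[t,t+h]$, and then integrate \eqref{virial}. This gives
\begin{equation}\label{Bbound}
\sup|B[x]|+\int_I\bigl(x_k^2+xg(x)\bigr)\leq4ahM+C_h(S+1).
\end{equation}

Let $u=\chi x$, where $0\leq\chi\leq1$ is a cutoff supported in $I$ and equal to $1$ near its midpoint. We use Lemma~\ref{l21} with $m=n$ and $l=k$. Since $\Phi_0-\Phi_k=B[u]$, we find for $j\leq k$
\[
|\Phi_j|\leq\sup|B[u]|+\int u_k^2\leq\sup|B[x]|+2\int_Ix_k^2+C_hS.
\]
Up to sign, every product of order $n-1$ is one of the differences $\Phi_j-\Phi_{j+1}$ with $j<k$. As the midpoint of $I$ is arbitrary, we obtain
\[
M\leq16\,nahM+C_h(S+1).
\]
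We fix $h=1/(32na)$ and apply \eqref{interp}, which gives $M+S\leq C(X+1)$. Now \eqref{goal} follows from $x_1^2\leq S$, \eqref{Bbound} and \eqref{super}.

\step{Step 3. Conclusion.}
For $0<h\leq1$ we have
\[
x(t)^2\leq\frac2h\int_t^{t+1}x^2+2h^2\sup_{[t,t+1]}x_1^2.
\]
We insert \eqref{goal}, choosing first $h$ small and then $K$ large, and get $X\leq X/2+C$. Thus $|x|\leq C$ on $[-T,0]$, where $x$ was not modified. Lemma~\ref{l31} completes the proof.
\end{proof}

\section{Nodal properties of large solutions}\label{s4}

In view of Section~\ref{s6}, we allow some derivatives to jump at the zeros. A \textit{generalized solution} of \eqref{DI} is a continuous $T$-periodic function $x$ with the following properties.
\begin{itemize}
\item[$(i)$] It has finitely many zeros. On each compact interval with no zero in its interior, it is of class $W^{n,1}$ and satisfies \eqref{DI}.
\item[$(ii)$] For each zero $\tau$ there are $c\neq0$ and an \textit{order} $r=r_\tau\in\{1,\ldots,n-1\}$ such that $x(t)=c(t-\tau)^r+o(|t-\tau|^r)$.
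\item[$(iii)$] The jumps $[x_j]:=x_j(\tau^+)-x_j(\tau^-)$ vanish for $j\leq n-r$. If $r\geq2$, then $(-1)^r\sigma c\,[x_{n-r+1}]\geq0$.
\end{itemize}
A $T$-periodic solution of \eqref{DI} with $\min\N_x>0$ is a generalized solution. Conversely, a generalized solution whose zeros all have order one belongs to $W^{n,1}_T$.

\begin{lemma}\label{l41}
For every $\delta>0$ there is $C$ with the following property. Let $x$ be a generalized solution. Let $I=[\alpha,\beta]$, where $\alpha,\beta$ are consecutive zeros with $\beta-\alpha\geq\delta$, or let $I=\R$ if $x$ has no zeros. Then $|x|\leq C$ on $I$.
\end{lemma}

\begin{proof}
Suppose that $M:=\max_I|x|\to+\infty$ along a sequence, whose index we omit. By symmetry, we may assume $x\geq0$ on $I$. The function $z:=x/M$ satisfies $0\leq z\leq1$ and
\[
\sigma Lz=\mu+e\quad\text{on }I,\qquad \mu:=g(x)/M\geq0,\qquad|e|\leq b/M,
\]
where $L=D^n+\sum_{j<n}a_j(t)D^j$ has measurable coefficients with $|a_j|\leq a$. Fix $\ell>0$ with $4\ell\leq\min\{\delta,\delta_0,1/(2na)\}$, where $\delta_0$ is the constant of Appendix~\ref{app} for the bound $a$.

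Let $[t-2\ell,t+2\ell]\subseteq I$. There are $s_1\in[t-2\ell,t-\ell]$ and $s_2\in[t+\ell,t+2\ell]$ with $|z_{n-1}(s_i)|\leq C$. Since $\sigma z_{n-1}'\geq-a\N_z-|e|$, by \eqref{fd} we have
\[
\sup_{[s_1,s_2]}|z_{n-1}|\leq C+4\ell na\sup_{[s_1,s_2]}|z_{n-1}|.
\]
Hence $\N_z\leq C$ on $[s_1,s_2]$, and integrating the equation gives $\int_{s_1}^{s_2}\mu\leq C$.

Thus $z$ is bounded in $W^{n,1}(t-\ell,t+\ell)$. It tends to zero in $L^1(t-\ell,t+\ell)$, because $\mu\geq Kz-C_K/M$ for all $K$. By compact embedding, $z\to0$ in $W^{n-1,1}(t-\ell,t+\ell)$, uniformly in $t$. If $I=\R$, this contradicts $\max z=1$.

If $I=[\alpha,\beta]$, we have proved that $z\to0$ uniformly on $[\alpha+\ell,\beta-\ell]$, and that $\N_z(\gamma)\to0$ for suitable points $\gamma\in[\beta-3\ell,\beta-\ell]$. Let $\Gamma$ be the Cauchy function of $L$. Then, uniformly on $[\gamma,\beta]$,
\[
z(t)=o(1)+\sigma\int_\gamma^t\Gamma(t,s)\mu(s)\,ds.
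\]
By property $(L_1)$ in Appendix~\ref{app}, the integral is nonnegative and nondecreasing in $t$. Since $z(\beta)=0$, it tends to zero uniformly. Reversing time, we treat $[\alpha,\alpha+\ell]$ in the same way. So $z\to0$ uniformly on $I$, a contradiction.
\end{proof}

Let $\delta_*$ be the constant of Lemma~\ref{rolle} for $\omega:=2(a+b+1)$.

\begin{lemma}\label{l42}
Let $x$ be a generalized solution with $\N_x\geq1$ outside its zeros. If $x$ vanishes somewhere in each closed interval of length $\delta_*$, then all its zeros have order one.
\end{lemma}

\begin{proof}
We split each zero $\tau$ into $r_\tau$ sign changes and compare with Lemma~\ref{rolle}.

\step{Step 1. Modification near the zeros.}
Consider a zero of order $r$, and place it at $\tau=0$ to simplify the notation. Let $\Pi$ be the piecewise polynomial which agrees, on each side of $0$, with the one-sided Taylor polynomial of $x$ of degree $n-1$. Let $\varrho$ be the multiple of $(1-t^2)_+^n$ with integral one, and let $\varrho_\e:=\e^{-1}\varrho(\cdot/\e)$. We choose $\eta>0$ small, then $\theta\ll\eta$, then $\e\ll\theta$, and set
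\[
w:=\varrho_\e*\Bigl(\Pi-ct^r+c\prod_{i=1}^r(t-i\theta)\Bigr).
\]
At $t=s\theta$, with $s$ bounded, the function in parentheses equals $c\theta^r\bigl(\prod_i(s-i)+O(\theta)\bigr)$. Hence $w$ has alternating signs at the points $(i-\frac12)\theta$, $i=1,\ldots,r$. The first sign is that of $x$ to the left of $0$. The last one is opposite to that of $x$ to the right of $0$.

At $t=\pm\eta$, the derivatives of $w-x$ of order less than $n$ tend to zero as $\eta\to0$. We put $z:=w$ on $[-\eta,\eta]$. On each side we continue $z$ as $x$ plus a fixed cutoff times the Taylor polynomial of degree $n-1$ of $w-x$ at $\pm\eta$. Doing this at every zero, we obtain $z\in W^{n,1}_T$ with alternating signs at $m:=\sum_\tau r_\tau$ points, whose gaps do not exceed $\delta_*$.

Let $f:=z^{(n)}$ on the $\eta$-neighborhoods of the zeros, and $f:=\sigma g(x)$ elsewhere. Outside those neighborhoods, $z-x$ is small in $W^{n,\infty}$ and $\N_x\geq1$. Hence $|z^{(n)}-f|\leq\omega\N_z$ almost everywhere. By Lemma~\ref{rolle}, $f$ changes sign at least $m$ times.

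\step{Step 2. The sign changes of $f$.}
Outside the neighborhoods, $\sigma f$ has the sign of $x$. Near the zero $\tau=0$ we have
\[
\sigma f=\sum_{i=0}^{r-2}m_i\varrho_\e^{(i)},\qquad m_i:=\sigma[x_{n-1-i}].
\]
If this sum is zero, as it is when $r=1$, at most one sign change occurs across the neighborhood. Otherwise, let $d$ be the largest index with $m_d\neq0$. At $t=\e s$, $|s|<1$, the sum equals
\[
\e^{-1-d}(1-s^2)^{n-d}\bigl(m_d\pi_d(s)+O(\e)\bigr),
\]
with a remainder that is small in $\mathcal{C}^1([-1,1])$. Here $\pi_d:=\varrho^{(d)}/(1-s^2)^{n-d}$ is a polynomial of degree $d$. It has $d$ simple zeros in $]-1,1[$ by Rolle's theorem, and $(-1)^d\pi_d(1)>0$. Thus the sum has exactly $d$ sign changes, and its last sign is that of $(-1)^dm_d$.

If $d\leq r-3$, there are at most $d+2\leq r-1$ sign changes across the neighborhood. If $d=r-2$, then by $(iii)$ the last sign is that of $c$, which is the sign of $x$ to the right of $\tau$. There are then at most $d+1=r-1$ changes.

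So a zero of order one contributes at most one change, and a zero of order $r\geq2$ at most $r-1$. If some $r_\tau\geq2$, the total is less than $m$, contrary to Step~1.
\end{proof}

Combining these lemmas, we obtain the main result of the section.

\begin{theorem}\label{nodal}
For every $j$ there is $\rho_j$ such that each generalized solution with $\N_x\geq\rho_j$ outside its zeros belongs to $W^{n,1}_T$ and has more than $j$ zeros, all simple.
\end{theorem}

\begin{proof}
Take $\delta<\min\{\delta_*,T/(j+1)\}$. By Lemmas~\ref{l41} and~\ref{l31}, if $\rho_j\geq1$ is large, then $x$ vanishes somewhere in each closed interval of length $\delta$. Now apply Lemma~\ref{l42}.
\end{proof}

Together with Theorem~\ref{elastic}, this gives the following.

\begin{corollary}\label{c41}
For every $j$ there is $R_j>0$ such that each $T$-periodic solution of \eqref{DI} with $\max\N_x\geq R_j$ has more than $j$ zeros, all simple.
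\end{corollary}

\section{Existence of periodic solutions: homotopy to a dissipative equation}\label{s5}

We can now follow the continuation scheme of \cite{CMZ}, in which the number of zeros takes the place of an a priori bound. We use Mawhin's coincidence degree \cite{Ma}.

\begin{theorem}\label{main1}
Let $n\geq3$. Assume $(p)$ and one of the conditions $(g_+)$, $(g_-)$. Then \eqref{E} has at least one $T$-periodic solution.
\end{theorem}

\begin{proof}
After changing signs, we write the equation as $\sigma x^{(n)}=g(x)+p$, with $g$ satisfying $(g_+)$. Moving a bounded function of $x$ into $p$, we may assume $sg(s)\geq s^2$. Consider
\begin{equation}\label{hom}
\sigma x^{(n)}=g(x)+\theta\,p(t,x,\ldots,x^{(n-1)})+(1-\theta)x',\qquad\theta\in[0,1].
\end{equation}
All its solutions satisfy \eqref{DI}, with $\mathcal{G}=\{g\}$ and fixed $a,b$. We view \eqref{hom} as a first order system for $(x_0,\ldots,x_{n-1})\in\mathcal{C}([0,T],\R^n)$, with the norm $\|x\|:=\max\N_x$.

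\step{Step 1. An admissible open set.}
Let $\Sigma$ be the set of the $T$-periodic solutions of \eqref{hom}, for all $\theta\in[0,1]$. It is closed, and its bounded subsets are relatively compact. By Corollary~\ref{c41}, the number $Z(x)$ of zeros is finite and locally constant on $\Sigma\cap\{\|x\|\geq R_1\}$. Let $j$ be an upper bound for $Z$ on the compact set $\Sigma\cap\{\|x\|=R_1\}$. Then
\[
\Sigma_\infty:=\{x\in\Sigma\colon\|x\|\geq R_1,\ Z(x)>j\}
\]
is closed and relatively open in $\Sigma$. The set $\Sigma\setminus\Sigma_\infty$ is bounded by Corollary~\ref{c41}, and hence compact. Choose a bounded open neighborhood $\Omega$ of it with $\overline\Omega\cap\Sigma_\infty=\emptyset$. Then $\Sigma\cap\partial\Omega=\emptyset$. Moreover $0\in\Omega$, since $0$ solves \eqref{hom} for $\theta=0$.

\step{Step 2. Computation of the degree.}
For $\vartheta\in\,]0,1]$, the equation $\sigma x^{(n)}=\vartheta(g(x)+x')$ has only the trivial $T$-periodic solution. Indeed, for odd $n$ we multiply by $x$ and find $\int_0^Txg(x)=0$. For even $n$ we multiply by $x'$ and find that $x$ is constant, hence zero.

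By the reduction formula for the coincidence degree, the degree in $\Omega$ for $\theta=0$ is therefore equal, up to sign, to the Brouwer degree around the origin of
\[
(\xi_0,\ldots,\xi_{n-1})\mapsto\bigl(\xi_1,\ldots,\xi_{n-1},\sigma(g(\xi_0)+\xi_1)\bigr).
\]
See \cite{Ma}, or \cite[Lemma~3.1]{FZ} for the present form, in which $\vartheta$ multiplies only the last equation of the system. Deforming $g$ linearly to the identity, we see that this degree is $\pm1$. By Step~1 and homotopy invariance, \eqref{hom} has a $T$-periodic solution for $\theta=1$.
\end{proof}

\section{Multiplicity of periodic solutions: min-max in nodal cones}\label{s6}

We turn to equation \eqref{V}, under $(g_+)$ and $(p)$. We put $n=2k$ and $\sigma=(-1)^k$, and denote the left-hand side of \eqref{V} by $\mathcal{L}x$. As before, we may assume $sg(s)\geq s^2$. After rescaling time, we may also assume $T=2\pi$. In this section $\|\cdot\|$ is the norm of $H^k_T$, and integrals are over a period.

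For an integer $\nu\geq1$, let $\chi_\nu\colon\R\to[0,1]$ be continuous, equal to $0$ for $|s|\leq\nu$ and to $1$ for $|s|\geq\nu+1$. Set $g_\nu:=(1-\chi_\nu)g+\chi_\nu s^3$. The family $\mathcal{G}=\{g_\nu\}$ has the properties required in Section~\ref{s3}. The solutions of
\begin{equation}\label{trunc}
\mathcal{L}x=f(t,x):=g_\nu(x)+p(t,x)
\end{equation}
satisfy \eqref{DI} with $a,b$ independent of $\nu$. With $F(t,s):=\int_0^sf(t,\xi)\,d\xi$, the action
\[
J(x):=\frac12\sum_{i=1}^kc_i\int x_i^2-\int F(t,x)
\]
is of class $\mathcal{C}^1$ on $H^k_T$.

Let $\mathcal{K}_j$ be the cone of the functions in $H^k_T$ which do not take strictly alternating signs at $2j+2$ cyclically ordered points. It is closed in $H^k_T$ under uniform convergence. Let $\mathcal{A}$ be the set of the operators
\[
A=\gamma(t)D^2+\beta(t)D+\alpha(t)
\]
with smooth $T$-periodic coefficients and $\gamma>0$. We use two classical facts about the associated parabolic semigroups.
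\begin{itemize}
\item The number of sign changes does not increase (Sturm's theorem, see \cite{An,Mat}). That is, $e^{sA}\mathcal{K}_j\subseteq\mathcal{K}_j$ for all $s\geq0$ and all $j$.
\item Let $A$ range in the convex hull of finitely many elements of $\mathcal{A}$. Then $e^{sA}x\in H^k_T$ depends continuously on $(s,A,x)$, is smooth for $s>0$, and satisfies $\|e^{sA}x\|\leq e^{Cs}\|x\|$. By the equation and interpolation, $e^{sA}x\to x$ in $\mathcal{C}^1_T$ as $s\to0$, uniformly in $A$ and for bounded $\|x\|$.
\end{itemize}
The use of Sturm's theorem to localize critical points is well known for second order gradient flows; see for instance \cite{An2}. Here the flows are not gradient flows of $J$, and we choose them locally so as to decrease $J$.

For $x\in H^{k+1}_T$ we have $\mathcal{L}x-f(t,x)\in H^{1-k}_T$ and $Ax\in H^{k-1}_T$. We can thus define
\begin{equation}\label{Q}
Q_A(x):=\langle\mathcal{L}x-f(t,x),Ax\rangle=-\int\gamma\,x_{k+1}^2+R_A(x).
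\end{equation}
The remainder $R_A$ is weakly sequentially continuous on $H^{k+1}_T$. For bounded $\|x\|$, it satisfies $|R_A(x)|\leq C(1+\|x_{k+1}\|_{L^2})$. Moreover, $\frac{d}{ds}J(e^{sA}x)=Q_A(e^{sA}x)$ for $s>0$. We call $x$ \textit{stationary} if $x\in H^{k+1}_T$ and $Q_A(x)\geq0$ for all $A\in\mathcal{A}$.

\begin{lemma}\label{l61}
There is $c_*\geq1$, independent of $\nu$, such that each stationary point with $J(x)\geq c_*$ is a $T$-periodic solution of \eqref{trunc} having only simple zeros.
\end{lemma}

\begin{proof}
Since $G_\nu\geq0$, we have $J(x)\leq C(1+\|x\|^2)$ uniformly in $\nu$. It is therefore enough to consider stationary points of large norm. Put $\mu:=\mathcal{L}x-f(t,x)$. As $Q_A$ is linear in $A$,
\begin{equation}\label{stat}
\langle\mu,\alpha x\rangle=0,\qquad\langle\mu,\beta x'\rangle=0,\qquad\langle\mu,\gamma x''\rangle\geq0
\end{equation}
for all smooth periodic $\alpha,\beta$ and $\gamma\geq0$. The first relation shows that $\mu=0$ on $\{x\neq0\}$.

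\step{Step 1. The energy is large.}
By \eqref{diag} and \eqref{Vj}, for smooth $x$ we have $x'\mathcal{L}x=-\mathcal{H}[x]'$, where
\[
\mathcal{H}[x]=\sum_{i=1}^kc_i\Bigl(\bigl(i-\tfrac12\bigr)x_i^2+\sum_{l=1}^{i-1}c_{il}\,(x_l^2)^{(2i-2l)}\Bigr)
\]
for some constants $c_{il}$. For $x\in H^{k+1}_T$ this formula defines a distribution, and $\langle\mathcal{L}x,\beta x'\rangle=\langle\mathcal{H}[x],\beta'\rangle$ by density. The second relation in \eqref{stat} now says that $H:=\mathcal{H}[x]+G_\nu(x)$ satisfies $H'=-p(t,x)x'$. So $H$ is continuous, and
\[
\min H\geq\frac1T\int\Bigl(\sum_{i=1}^kc_i\bigl(i-\tfrac12\bigr)x_i^2+G_\nu(x)\Bigr)-\int(a|x|+b)|x'|.
\]
Since $k\geq2$, the last integral and the terms with $i<k$ are bounded by $\e\int x_k^2+C_\e(1+\int x^2)$. Using \eqref{super}, we find $\min H\geq C^{-1}\|x\|^2-C$, uniformly in $\nu$.

\step{Step 2. The zeros have finite order.}
Note that $x\in\mathcal{C}^k$. Suppose that $x_0,\ldots,x_k$ all vanish at $\tau$. Then $x_l=o(|t-\tau|^{k-l})$ for $l\leq k$. Testing $H$ with mollifiers which concentrate at $\tau$, we get $H(\tau)=0$, contrary to Step~1.

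Hence each zero has an order $r\leq k$, and the zeros are finitely many. Between consecutive zeros, $x$ solves a linear equation with constant coefficients and integrable right-hand side. So it is of class $W^{n,1}$ up to the endpoints. This proves $(i)$ and $(ii)$ of Section~\ref{s4}.

\step{Step 3. The jump conditions.}
Near a zero $\tau$ of order $r$ we have $\mu=\sum_{i\leq k-2}m_i\delta_\tau^{(i)}$, because $\mu\in H^{1-k}_T$. If $j$ is the least index with $[x_j]\neq0$, the leading term of this sum is $\sigma[x_j]\delta_\tau^{(n-1-j)}$. Thus there are no jumps if the sum is zero.

Otherwise, let $d$ be the largest index with $m_d\neq0$. If $d\geq r-1$, take $\beta$ supported near $\tau$ and equal to $(t-\tau)^{d-r+1}$ in a smaller neighborhood. Then $\langle\mu,\beta x'\rangle=(-1)^dd!\,rc\,m_d\neq0$, against \eqref{stat}. Hence $d\leq r-2$. Taking for $\gamma$ a cutoff equal to $1$ near $\tau$, we get $(-1)^rr!\,c\,m_{r-2}\geq0$. This is $(iii)$.

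We have shown that $x$ is a generalized solution of \eqref{DI}. Outside its zeros, $H\leq C\N_x^2+G_\nu(x)$. By Step~1, if $\|x\|$ is large then $\N_x\geq\rho_1$ there, uniformly in $\nu$. Theorem~\ref{nodal} concludes the proof.
\end{proof}

Let $\mathcal{U}_j$ be the open subset of $\mathcal{C}^1_T$ consisting of the functions with at most $2j-2$ zeros, all simple. Clearly $\mathcal{U}_j\cap H^k_T\subseteq\mathcal{K}_{j-1}$. For fixed $j\geq1$ and $\nu$, we write
\[
N^c:=\{x\in\mathcal{K}_j\colon J(x)\leq c\}\cup\mathcal{K}_{j-1}.
\]

\begin{lemma}[Deformation]\label{l62}
Let $c\geq1$, and suppose that $\mathcal{K}_j\setminus\mathcal{U}_j$ contains no stationary point at level $c$. Then there are $\e>0$ and a continuous map $\eta\colon\mathcal{K}_j\to\mathcal{K}_j$ such that $\eta(N^{c+\e})\subseteq N^{c-\e}$, and $\eta(x)=x$ whenever $J(x)\leq0$.
\end{lemma}

\begin{proof}
\step{Step 1. Large norms.}
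Since $g_\nu(s)=s^3$ for large $|s|$, we have
\[
J'(x)x-3J(x)\leq-\frac14\int x_k^2-\frac14\int x^4+C\Bigl(1+\|x\|+\int x^2\Bigr).
\]
The right-hand side tends to $-\infty$ as $\|x\|\to+\infty$. So there is $R$ such that $J'(x)x\leq-1$ if $\|x\|\geq R$ and $J(x)\leq c+1$. Let $B$ be the closed ball of $H^k_T$ with center $0$ and radius $3(R+1)$. The set $Y:=(B\cap\mathcal{K}_j)\setminus\mathcal{U}_j$ is compact in $\mathcal{C}^1_T$.

\step{Step 2. Choice of the flows.}
Let $x\in Y$. If $x\in H^{k+1}_T$ is not stationary, we choose $A_x\in\mathcal{A}$ with $Q_{A_x}(x)<-1$. In the other cases we put $A_x:=D^2$. We claim that, for some $\e_x>0$, we have $Q_{A_x}(y)\leq-1$ whenever
\[
y\in2B\cap H^{k+1}_T,\qquad\|y-x\|_{\mathcal{C}^1}<2\e_x,\qquad|J(y)-c|\leq\e_x.
\]
If not, there is a sequence in $2B$, converging to $x$ in $\mathcal{C}^1_T$, along which $J\to c$ and $Q_{A_x}>-1$. By \eqref{Q} it is bounded in $H^{k+1}_T$. Hence $x\in H^{k+1}_T$, $J(x)=c$ and $Q_{A_x}(x)\geq-1$. By the choice of $A_x$, the point $x$ is then stationary, against the hypothesis.

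We cover $Y$ by finitely many of the $\mathcal{C}^1$-balls with center $x$ and radius $\e_x$, and let $\e_0$ be the least radius. We take a partition of unity on $\mathcal{C}^1_T$ subordinate to these balls and to the complement of $Y$, to which we assign the operator $D^2$. The corresponding convex combination defines a continuous map $y\mapsto A(y)\in\mathcal{A}$.

Choose $s_0>0$ such that $e^{sA(y)}y\in2B$ and $\|e^{sA(y)}y-y\|_{\mathcal{C}^1}<\e_0$ for all $y\in B$ and $s\leq s_0$. By linearity of $Q_A$ in $A$, for $y\in Y$ and $0<s\leq s_0$ we have
\begin{equation}\label{decr}
\frac d{ds}J(e^{sA(y)}y)\leq-1\quad\text{whenever}\quad|J(e^{sA(y)}y)-c|\leq\e_0.
\end{equation}

\step{Step 3. The map $\eta$.}
Let $\e:=\frac13\min\{\e_0,s_0,1\}$. Choose continuous functions $\theta_0,\theta_1,\theta_2\colon H^k_T\to[0,1]$ as follows. We require $\theta_0=0$ for $\|x\|\leq R$ and $\theta_0=1$ for $\|x\|\geq R+1$. For $i=1,2$ we require $\theta_i=0$ for $J\leq c-(i+1)\e$ and $\theta_i=1$ for $J\geq c-i\e$. Define
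\[
y:=e^{\theta_0(x)\theta_2(x)}x,\qquad\eta(x):=e^{s_0\theta_1(y)A(y)}y.
\]
This map is continuous, preserves $\mathcal{K}_j$ and $\mathcal{K}_{j-1}$, and fixes the points with $J\leq0$.

Let $x\in\mathcal{K}_j$ with $J(x)\leq c+\e$. By Step~1, $J(y)\leq J(x)$. If $J(y)\leq c-2\e$, then $\eta(x)=y\in N^{c-\e}$. Otherwise $\theta_2(x)=1$. In this case $\|x\|<R+1$, since $\|x\|\geq R+1$ would give $J(y)\leq c+\e-1\leq c-2\e$. Thus $y\in B$.

If $y\in\mathcal{U}_j$, then $\eta(x)\in\mathcal{K}_{j-1}$. If $y\in Y$ and $J(y)\leq c-\e$, then \eqref{decr} prevents the action from rising above $c-\e$. Finally, if $y\in Y$ and $J(y)>c-\e$, the flow runs for the time $s_0\geq2\e$, and \eqref{decr} gives $J(\eta(x))\leq c-\e$.
\end{proof}

We are ready for the multiplicity result.

\begin{theorem}\label{main2}
Let $k\geq2$ and $c_1,\ldots,c_{k-1}\in\R$. Assume $(g_+)$ and $(p)$. Then there is $j_0$ such that, for every $j\geq j_0$, equation \eqref{V} has a $T$-periodic solution with exactly $2j$ zeros in $[0,T[$, all simple.
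\end{theorem}

\begin{proof}
Let $E_j\subseteq\mathcal{K}_j$ be the space of the trigonometric polynomials of degree at most $j$. Orthogonality will refer to $L^2$. We recall the Sturm--Hurwitz theorem:
\begin{equation}\label{SH}
\mathcal{K}_j\cap E_j^\perp=\{0\}.
\end{equation}
Indeed, for each $x\in\mathcal{K}_j$ there is a nonzero $q\in E_j$ with $qx\geq0$.

\step{Step 1. A set where the action is large.}
Let
\[
\mathcal{S}_j:=\{x\in H^k_T\cap E_{j-1}^\perp\colon\|x\|_\infty=1\}.
\]
By \eqref{SH}, $\mathcal{S}_j\cap\mathcal{K}_{j-1}=\emptyset$. For $x\in\mathcal{S}_j$, the Fourier expansion gives $1\leq Cj^{1-2k}\int x_k^2$, while $J(x)\geq\frac14\int x_k^2-C$. The constants are independent of $\nu$. So we can fix $j_0$, independent of $\nu$, such that $J\geq c_*$ on $\mathcal{S}_j$ for all $j\geq j_0$.

From now on we fix $j\geq j_0$ and then $\nu>R_{2j}$, where $R_{2j}$ is given by Corollary~\ref{c41} for the whole family $\mathcal{G}$.

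\step{Step 2. The min-max level.}
Let $\mathcal{D}$ be a closed ball of $(E_j,\|\cdot\|_\infty)$ centered at $0$, with radius greater than $1$ and so large that $J\leq0$ on $\partial\mathcal{D}$. Let $\mathscr{H}$ be the set of the continuous maps $h\colon\mathcal{D}\to\mathcal{K}_j$ equal to the identity on $\partial\mathcal{D}$. Define
\[
c:=\inf\{d\colon h(\mathcal{D})\subseteq N^d\text{ for some }h\in\mathscr{H}\}\leq\max_{\mathcal{D}}J.
\]
Let $\pi$ be the orthogonal projection onto $E_j$. By \eqref{SH}, the map
\[
\Psi\colon\mathcal{K}_j\to E_j,\qquad\Psi(x):=\frac{\|x\|_\infty}{\|\pi x\|_\infty}\,\pi x,\qquad\Psi(0):=0,
\]
is well defined and continuous. It is the identity on $E_j$. For $h\in\mathscr{H}$, the Brouwer degree therefore provides $x\in h(\mathcal{D})$ with $\Psi(x)=\cos jt$. Such an $x$ belongs to $\mathcal{S}_j$. Hence $c\geq c_*$.

\step{Step 3. Conclusion.}
There is a stationary point $x\in\mathcal{K}_j\setminus\mathcal{U}_j$ with $J(x)=c$. Otherwise, composing a map $h\in\mathscr{H}$ such that $h(\mathcal{D})\subseteq N^{c+\e}$ with the map $\eta$ of Lemma~\ref{l62} would contradict the definition of $c$.

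By Lemma~\ref{l61}, $x$ solves \eqref{trunc} and has only simple zeros. Their number is even, at most $2j$, and greater than $2j-2$. So it is $2j$. By Corollary~\ref{c41}, $\|x\|_\infty<R_{2j}<\nu$, and therefore $x$ solves \eqref{V}.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{main2}, for every integer $m\geq2$ equation \eqref{V} has infinitely many $mT$-periodic solutions which are not $lT$-periodic for any $l=1,\ldots,m-1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main2} with the period $mT$ and with $j$ large and coprime to $m$. Suppose that the solution is also $lT$-periodic, and put $d:=\gcd(l,m)$. Then it is $dT$-periodic and has an even number of zeros in $[0,dT[$. Thus $m/d$ divides $j$, which forces $d=m$.
\end{proof}

\section{Concluding remarks}\label{s7}

The hypotheses of Theorem~\ref{main1} do not guarantee more than one solution. As we saw in its proof, if $sg(s)\geq s^2$, then $\sigma x^{(n)}=g(x)+x'$ has only the trivial periodic solution. The sign of the nonlinearity in Theorem~\ref{main2} cannot be reversed either, as $(-1)^kx^{(2k)}=-x^3$ shows.

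In the plane, the Poincar\'e--Birkhoff theorem gives two solutions for each large number of zeros. Theorem~\ref{main2} gives one, and we have not proved the existence of a second one. We have also left aside equations whose superlinear term depends on time, which are studied for $n=2$ in \cite{Gi}.

\appendix
\section{A periodic Rolle theorem}\label{app}

Let $\omega\in L^1_T$ be nonnegative, and let $L=D^n+\sum_{j<n}a_j(t)D^j$ have measurable coefficients with $|a_j|\leq\omega$. By Gronwall's inequality, there is $\delta_0\in\,]0,T[$, depending only on $n$ and $\omega$, with the following property. On $[s,s+\delta_0]$, the fundamental matrix of $L$ normalized at $s$ is so close to the identity that its diagonal entries and its leading principal minors lie in $[1/2,2]$. This has two consequences.
\begin{itemize}
\item[$(L_1)$] The Cauchy function $\Gamma(\cdot,s)$, namely the solution of $Lw=0$ with data $(0,\ldots,0,1)$ at $s$, is positive and increasing on $]s,s+\delta_0]$.
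\item[$(L_2)$] On an interval of length at most $\delta_0$, a nontrivial solution of $Lw=0$ has at most $n-1$ zeros, and a function with $Lw>0$ almost everywhere has at most $n$ zeros.
\end{itemize}
The first holds because the $(n-1)$-th derivative of $\Gamma(\cdot,s)$ is positive. The second follows from Rolle's theorem and P\'olya's factorization $L=q_nDq_{n-1}\cdots Dq_0$, in which the $q_i$ are positive quotients of products of the above minors; see \cite{Co,Po}.

In general $L$ has no such factorization with periodic factors. The next lemma shows that Rolle's inequality nevertheless holds on the whole circle for functions which oscillate fast enough. Its proof adapts the knot insertion argument of spline theory (cf.~\cite{BD}).

\begin{lemma}\label{rolle}
Let $\delta_*:=\delta_0/n$. Let $z\in W^{n,1}_T$ and $f\in L^1_T$ satisfy $|z^{(n)}-f|\leq\omega\N_z$. Suppose that $z$ has strictly alternating signs at points $t_1<\dots<t_{m+1}=t_1+T$, with $t_{i+1}-t_i\leq\delta_*$. If $\R/T\mathbb{Z}$ is divided into $m'$ arcs, on each of which $f\geq0$ or $f\leq0$, then $m'\geq m$.
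\end{lemma}

\begin{proof}
We have $Lz=f$ for an operator $L$ as above with $T$-periodic coefficients.

\step{Step 1. Divided differences.}
Let $\tau_0<\dots<\tau_n\leq\tau_0+\delta_0$. By $(L_2)$, there is a unique functional $\Lambda w=\sum_ie_iw(\tau_i)$ with $e_n=1$ which vanishes on $\ker L$. The signs of the $e_i$ strictly alternate. Indeed, a nontrivial element of $\ker L$ vanishing at all the nodes except $\tau_i$ and $\tau_{i+1}$ has no further zero.

The number $\Lambda w$ depends only on $Lw\in L^1(\tau_0,\tau_n)$, and it does so continuously. We claim that $Lw\geq0$ implies $\Lambda w\geq0$. If $\Lambda w=0$, then $w$ agrees at all the nodes with an element of $\ker L$. So, by $(L_2)$, $\Lambda$ does not vanish on the convex set $\{Lw>0\}$, and it has a constant weak sign on $\{Lw\geq0\}$. This sign is positive: take $w=0$ up to $\tau_{n-1}$ and $Lw=1$ afterwards, and use $(L_1)$.

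Next, consider $n+2$ nodes in an interval of length $\delta_0$. Let $\Lambda'$ and $\Lambda''$ correspond to the first and to the last $n+1$ nodes, and let $\Lambda$ correspond to the omission of an interior node. The functionals on these nodes which vanish on $\ker L$ form a plane. Comparing the first and the last coefficients, we find
\begin{equation}\label{insert}
\Lambda=\alpha\Lambda'+\Lambda''\quad\text{with }\alpha>0.
\end{equation}

\step{Step 2. Refinement of the mesh.}
For a $T$-periodic mesh with gaps at most $\delta_*$, let $d_i$ be the value on $z$ of the functional associated with the $n+1$ consecutive nodes starting from the $i$-th one. For the mesh $(t_i)$, the periodic sequence $(d_i)$ has $m$ alternating terms in a period.

This property survives the insertion of a node together with its $T$-translates. Indeed, let $\pi(i)$ be the new index of the old $i$-th node, and let $(d'_i)$ be the new sequence. By \eqref{insert}, $d_i$ is a nonnegative combination of $d'_{\pi(i)}$ and $d'_{\pi(i)+1}$. For each of the alternating terms $d_i$, we select one of these two terms with the same sign. The selected indices are nondecreasing, and consecutive ones are distinct because their signs differ.

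Only finitely many strict inequalities are involved for the initial mesh, and the $d_i$ depend continuously on $f$ alone. We may therefore replace $f$ by zero near the endpoints of the $m'$ arcs. Then we refine the mesh until each block of $n+1$ consecutive nodes on whose span $f$ is not zero lies within a single arc. By Step~1, terms $d_i$ of opposite signs come from different arcs. The $m$ alternating terms occur in cyclic order, and hence $m\leq m'$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{An} S.~Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988) 79--96.

\bibitem{An2} S.~Angenent, Curve shortening and the topology of closed geodesics on surfaces, Ann. of Math. 162 (2005) 1187--1241.

\bibitem{BB} A.~Bahri, H.~Berestycki, Existence of forced oscillations for some nonlinear differential equations, Comm. Pure Appl. Math. 37 (1984) 403--442.

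\bibitem{BD} C.~de~Boor, R.~DeVore, A geometric proof of total positivity for spline interpolation, Math. Comp. 45 (1985) 497--504.

\bibitem{CG} A.~Cagnetta, P.~Gidoni, Existence of a periodic solution for superquadratic Hamiltonian systems with possible finite-time blow-up, arXiv:2604.22707.

\bibitem{CMZ} A.~Capietto, J.~Mawhin, F.~Zanolin, A continuation approach to superlinear periodic boundary value problems, J. Differential Equations 88 (1990) 347--395.

\bibitem{CTV} M.~Conti, S.~Terracini, G.~Verzini, Infinitely many solutions to fourth order superlinear periodic problems, Trans. Amer. Math. Soc. 356 (2004) 3283--3300.

\bibitem{Co} W.~A.~Coppel, Disconjugacy, Lecture Notes in Math. 220, Springer, Berlin, 1971.

\bibitem{DZ} T.~Ding, F.~Zanolin, Periodic solutions of Duffing's equations with superquadratic potential, J. Differential Equations 97 (1992) 328--378.

\bibitem{FZ} G.~Feltrin, F.~Zanolin, An application of coincidence degree theory to cyclic feedback type systems associated with nonlinear differential operators, arXiv:1610.01851.

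\bibitem{FL} S.~Fu\v{c}\'{\i}k, V.~Lovicar, Periodic solutions of the equation $x''(t)+g(x(t))=p(t)$, \v{C}asopis P\v{e}st. Mat. 100 (1975) 160--175.

\bibitem{FM} S.~Fu\v{c}\'{\i}k, J.~Mawhin, Periodic solutions of some nonlinear differential equations of higher order, \v{C}asopis P\v{e}st. Mat. 100 (1975) 276--283.

\bibitem{Gi} P.~Gidoni, Existence of a periodic solution for superlinear second order ODEs, arXiv:2108.13722.

\bibitem{Go} M.~von~Golitschek, On the $L_\infty$-norm of the orthogonal projector onto splines. A short proof of A.~Shadrin's theorem, J. Approx. Theory 181 (2014) 30--42.

\bibitem{Ki} I.~Kiguradze, On periodic solutions of $n$th order ordinary differential equations, Nonlinear Anal. 40 (2000) 309--321.

\bibitem{Mat} H.~Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982) 401--441.

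\bibitem{Ma} J.~Mawhin, Topological degree methods in nonlinear boundary value problems, CBMS Regional Conf. Ser. in Math. 40, Amer. Math. Soc., Providence, 1979.

\bibitem{MZ} J.~Mawhin, F.~Zanolin, A continuation approach to fourth order superlinear periodic boundary value problems, Topol. Methods Nonlinear Anal. 2 (1993) 55--74.

\bibitem{Po} G.~P\'olya, On the mean-value theorem corresponding to a given linear homogeneous differential equation, Trans. Amer. Math. Soc. 24 (1922) 312--324.

\bibitem{R1} B.~P.~Rynne, Infinitely many solutions of superlinear fourth order boundary value problems, Topol. Methods Nonlinear Anal. 19 (2002) 303--312.

\bibitem{R2} B.~P.~Rynne, Global bifurcation for $2m$th-order boundary value problems and infinitely many solutions of superlinear problems, J. Differential Equations 188 (2003) 461--472.

\bibitem{Sh} A.~Yu.~Shadrin, The $L_\infty$-norm of the $L_2$-spline projector is bounded independently of the knot sequence: a proof of de~Boor's conjecture, Acta Math. 187 (2001) 59--137.

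\bibitem{St} M.~Struwe, Multiple solutions of anticoercive boundary value problems for a class of ordinary differential equations of second order, J. Differential Equations 37 (1980) 285--295.

\bibitem{Wa} J.~R.~Ward, Asymptotic conditions for periodic solutions of ordinary differential equations, Proc. Amer. Math. Soc. 81 (1981) 415--420.

\end{thebibliography}

\end{document}
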